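\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\title{Extending arbitrary Bell inequalities to tight ones,\\ with and without quantum violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a method of adding parties to a correlation Bell inequality which produces a tight inequality even when the original is not tight. A tight extension with the same bound exists if and only if the coefficients are rational, and three settings per added party suffice. With four settings and a larger bound, every expression with integer coefficients has a non-trivial tight extension which no quantum state violates. Thus the classical and quantum sets of multipartite full correlations share non-trivial facets. This answers a question of Escol\`a, Calsamiglia and Winter, who proved that it cannot happen for two parties.
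\end{abstract}

\section{Introduction}

The correlations allowed by local realism form a polytope, and its facets are the tight Bell inequalities. Two questions about them are natural: how can they be constructed, and does each of them detect some quantum state?

A common answer to the first question is to build new facets from old ones, by lifting \cite{pironio}, composition \cite{rosset}, substitution \cite{ww,yang} or a constrained numerical search \cite{bernards}. For correlation inequalities, Wu, Badzi\k{a}g, Wie\'sniak and \.Zukowski \cite{wbwz} add a party by a linear substitution of outcomes. They give sufficient conditions under which a tight inequality stays tight, and show that the quantum violation can grow. A related scheme combines several facets at once \cite{wbz}. These constructions take tight inequalities as their input.

The second question is due to Gill \cite{gill}. If marginals are allowed, there are multipartite facets with no quantum violation \cite{gyni,upb}. Homogenization turns facets with marginals into tight correlation inequalities \cite{homog}, but it need not preserve the quantum bound \cite{chen}. The unviolated correlation inequalities of nonlocal computation \cite{nlc} are not tight \cite{raman}. Indeed, Escol\`a, Calsamiglia and Winter \cite{ecw} proved that every non-trivial tight \emph{bipartite} correlation inequality is violated. They asked whether correlation inequalities (XOR games) with more players can define common facets of the classical and quantum sets. To our knowledge this has remained open.

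In this paper we remove the tightness assumption from \cite{wbwz} and determine exactly which inequalities have tight extensions. The same method then gives tight correlation inequalities with no quantum violation. The price is a very large number of added parties, and the second construction is probabilistic.

\section{Correlation polytope}

Party $k$ has finitely many settings $x$, with outcomes $a^k_x=\pm1$. A \emph{tuple} $t$ selects one setting $t_k$ of each party, and $\chi_t=\prod_k a^k_{t_k}$ is its correlator. An \emph{expression} is a real linear combination of correlators. Each assignment of all outcomes gives a vertex $(\chi_t)_t$ of the correlation polytope.

A Bell inequality $I\le\beta$, with $\beta>0$, is tight when its saturating vertices span the whole space. Equivalently, no non-zero expression vanishes on all saturating assignments. The inequalities $\pm\chi_t\le1$ are called trivial. An expression $J$ with more parties \emph{extends} $I$ if it reduces to $I$ when all outcomes of the added parties are $+1$.

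We shall use the following form of the argument in \cite{wbwz}, for two groups of parties with assignments $w$ and $v$.
\begin{description}
\item[($*$)] If $J(w,v)\le\beta$ is valid, and $J(\cdot,v)\le\beta$ is tight for a set of $v$ whose vertices span, then $J\le\beta$ is tight.
\end{description}
Indeed, an expression vanishing on the saturating assignments vanishes for all $w$ at these $v$, and hence identically. In particular, multiplication by one outcome of a new party preserves tightness.

\section{The method}

The first idea can be seen on the CHSH inequality. Let $J_1\le1$ and $J_2\le1$ be tight inequalities for the same parties. Let $G\le1$ be a tight inequality for further parties, let $\chi$ be one of their correlators, and put
\begin{equation}\label{mix}
J=\tfrac12(\chi+G)J_1+\tfrac12(\chi-G)J_2 .
\end{equation}
Since $\chi=\pm1$ and $|G|\le1$, we have $J\le1$. Where $G=1$, the expression becomes $J_1$ or $-J_2$, so $J\le1$ is tight by ($*$). For $G$ with values $\pm1$ this is the substitution of \cite{ww}. At an intermediate value of $G$, however, $J$ reduces to a mixture of $J_1$ and $J_2$.

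We therefore need tight inequalities with prescribed properties. We obtain them by choosing the terms first and supplying the parties afterwards. Regard a tuple as a set of settings, and add sets modulo 2. Let $D$ be the span of the tuples occurring in $I$. Put $t$ and $t'$ in the same \emph{class} if $t+t'\in D$.

\begin{lemma}\label{classes}
If the correlators of each class are linearly independent on the saturating assignments, then $I\le\beta$ is tight.
\end{lemma}
\emph{Proof.} Flipping a set of outcomes $f\in D^\perp$ leaves $I$ unchanged. Suppose that an expression vanishes on the saturating assignments. Apply the flip $f$, multiply by $(-1)^{f\cdot t}$ and average over $f\in D^\perp$. Only the terms in the class of $t$ survive, so their sum vanishes there too. \hfill$\square$

\medskip
Two tuples differ in at most two settings of each party. By adding sufficiently varied parties we can thus make the classes small. To list those that remain we use a simple fact.

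\begin{lemma}\label{star}
If any two sets of a family differ in exactly two elements, the family is either a \emph{star} $\{B+\{i\}\}_i$, or a \emph{tetrahedron} $B$, $B+\{i,j\}$, $B+\{i,k\}$, $B+\{j,k\}$.
\end{lemma}
\emph{Proof.} Translate one set to $\emptyset$. The others become pairwise intersecting pairs, which share an element or form a triangle. \hfill$\square$

\medskip
The two examples of the next section prove the following results.

\begin{theorem}\label{t1}
A Bell inequality $I\le1$ has a tight extension $J\le1$ if and only if its coefficients are rational. Three settings per added party suffice. With two, $I\le1$ must itself be tight.
\end{theorem}

Such a $J$ is violated at least as strongly as $I$, because the added parties can always answer $+1$. If the bound is allowed to grow, the opposite can be arranged.

\begin{theorem}\label{t2}
Every expression with integer coefficients has an extension $J$, with four settings per added party, such that $J\le\beta$ is a non-trivial tight Bell inequality for some $\beta$, and holds for all quantum states and measurements.
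\end{theorem}

\section{Examples}

\subsection{Three settings: proof of Theorem \ref{t1}}

Let $N>16$ be even. Label three settings by the non-zero elements of $\F_4$. Take one party for every map $\pi:\{1,\dots,N\}\to\F_4\setminus\{0\}$ with $\sum_i\pi(i)=0$, and write $\pi(A)=\sum_{i\in A}\pi(i)$. Put $y_i=\prod_\pi a^\pi_{\pi(i)}$ for $i<N$, and define $y_N$ likewise with a minus sign.

Each $\pi$ uses each setting an even number of times, so $\prod_iy_i=-1$. No other product of the $y_i$ is constant. This is clear for an odd number of factors, and for an even set $A$ other than $\emptyset$ and $\{1,\dots,N\}$ some $\pi$ has $\pi(A)\ne0$. Hence all sign patterns with product $-1$ occur, and
\begin{equation}\label{cycle}
G=\frac{y_1+\dots+y_N}{N-2}\le1
\end{equation}
is saturated when exactly one $y_i$ is $-1$. This is the odd-cycle inequality of binary matroids \cite{bg}. We show that it is tight for our parties.

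Relative to one member of a class, the others are described by even sets $A$, taken up to complement. The setting of party $\pi$ is shifted by $\pi(A)$ and must stay non-zero. So for four members $A_0,\dots,A_3$ of a class, the values $v_j=\pi(A_j)$ are never all distinct.

Since $N>16$, we may complement the sets so that two indices lie in none of them. These two absorb the condition $\sum_i\pi(i)=0$, leaving $\pi$ free elsewhere. Up to a common shift, an index adds $\pi(i)$ to none, one or two of the $v_j$. In the last two cases call it \emph{single} or \emph{double}. The number of single indices is even. One index can contribute any non-zero element, and two or more can contribute any element. Let $r$ of the $v_j$ have single indices. The values can be made distinct in each of the following cases.
\begin{itemize}
\item $r\ge3$ and some value, say $v_3$, has at least two single indices. (This is automatic for $r=3$.) Make $v_0,v_1,v_2$ distinct, and then choose $v_3$.
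\item $r=4$, with one single index each, and there is a double index. After renumbering, use the double indices to get $v_0+v_1=v_2+v_3\ne0$. Then shift the two pairs apart.
\item $r=2$, with single indices at $v_0,v_1$. As $A_2\ne A_3$, the double indices can again give $v_0+v_1=v_2+v_3\ne0$. Add a suitable non-zero element to both $v_0$ and $v_1$.
\item $r\le1$. Let the single indices cancel. Double indices split the four values in three ways, and at least two ways occur because the sets are distinct. Give the three ways distinct total contributions.
\end{itemize}
The only case left is a star. By Lemma \ref{star}, every class with at least four members is therefore a star. Its correlators are, up to signs and a common factor, some of the $y_i$. These are independent on the saturating patterns, since $\sum_jp_j-2p_i=0$ for all $i$ forces $p=0$.

In a class of at most three members, no ratio of two correlators is constant on the saturating patterns. For three members, the two ratios to the first one thus take at least three of their four joint values. This again gives independence, so (\ref{cycle}) is tight by Lemma \ref{classes}.

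The values of $G$ are $1-4j/(N-2)$ for $0\le j\le(N-2)/2$. By choosing $N$ and relabelling outcomes, we can make $G$ equal $2\lambda-1$ at the all-ones assignment, for any rational $\lambda\in[0,1]$. Then (\ref{mix}) is a tight extension of $\lambda J_1+(1-\lambda)J_2$.

The tight inequalities are the vertices of the polytope of valid inequalities, and they are rational. A rational valid $I$ is a convex combination of affinely independent vertices, and so the weights are rational. Induction on the number of vertices gives a tight extension of $I$. At each step we bring $J_1$ and $J_2$ to the same parties by multiplying with single outcomes. Conversely, every reduction of a tight inequality is rational.

Finally, let an added party have only two outcomes $c_1,c_2$, and let $J$ reduce to $J'$ at $c_1=c_2=1$. If an expression $P$ vanishes wherever $J'=1$, then $(c_1+c_2)P$ vanishes wherever $J=1$. So $J'$ is tight if $J$ is, as already shown in \cite{wbz}. \hfill$\square$

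\subsection{Four settings: proof of Theorem \ref{t2}}

The inequality will be a sum of many parity tests, at least two of which must fail.

\paragraph{The parties.} Let $l$ be a large odd integer, $L=l^2$, $\rho=L-1=2q$ and $p=10^{-6}$. Tests are indexed by $W=(i,j)\in\mathbb{Z}_l^2$. Rows, columns and diagonals ($i$, $j$ or $i+j$ constant) form three families of \emph{lines}. Tests with $i-j\in\{0,1\}$ are \emph{special}, and the others are \emph{ordinary}. Every line has two special tests. Let $\lambda_W$ run through $0$ and the unit vectors of $\F_2^\rho$, so that the vectors $(\lambda_W,1)$ form a basis of $\F_2^{\rho+1}$.

To each family we attach $1000L^2$ parties, giving $n=3000L^2$ in all. Each party $k$ independently draws the following data for each line $\ell$ of its family.
\begin{enumerate}
\item A uniformly random pair of its four settings, used by all tests on $\ell$. Each $W\in\ell$ orders the pair at random as $(x_{Wk},y_{Wk})$.
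\item For each ordinary $W\in\ell$, independently, a vector $g_{Wk}=(g',g'')\in\F_2^q\times\F_2^q$. With probability $\frac12$, $g'=0$ and $g''$ is uniform. With probability $\frac12-p$, $g'$ is uniform and $g''=0$. With probability $p$, $g'$ is uniform and $g''$ is a random unit vector; if it is the $m$th one, we say that $k$ lies in the $m$th \emph{cell} of $W$.
\item For the two special tests, vectors $g_{Wk}$ which are uniform subject to
\begin{equation}\label{lines}
\sum_{W\in\ell}g_{Wk}=0,\qquad\sum_{W\in\ell}\lambda_W\cdot g_{Wk}=0 .
\end{equation}
\end{enumerate}

\paragraph{The tests.} Fix $s^0_W\in\F_2^\rho$ with $\sum_Ws_W^0=0$ and $\sum_W\lambda_W\cdot s^0_W=1$. For $h\in\F_2^\rho$, let the tuple $t(W,h)$ use $x_{Wk}$ if $h\cdot g_{Wk}=0$, and $y_{Wk}$ otherwise. Write $a^k_{x_{Wk}}a^k_{y_{Wk}}=(-1)^{\sigma_{Wk}}$. The \emph{sign} and \emph{syndrome} of $W$ are
$$
\tau_W=\prod_ka^k_{x_{Wk}},\qquad s_W=s_W^0+\sum_k\sigma_{Wk}\,g_{Wk}.
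$$
Averaging over $h$ gives
\begin{equation}\label{test}
T_W:=\E_h\,(-1)^{h\cdot s_W^0}\chi_{t(W,h)}=\tau_W\,\E_h(-1)^{h\cdot s_W}=\tau_W\,\mathbf 1[s_W=0].
\end{equation}
We say that $W$ \emph{fails} if $s_W\neq0$. Since $\sigma_{Wk}$ is constant along the lines of party $k$, (\ref{lines}) implies
\begin{equation}\label{frus}
\sum_Ws_W=0,\qquad\sum_W\lambda_W\cdot s_W=1 .
\end{equation}
So at least two tests fail. For any correlators $O_i$ of the original parties we obtain the Bell inequality
\begin{equation}\label{main}
J=\sum_{W=(i,j)}O_i\,T_W\le L-2 .
\end{equation}

\paragraph{Generic properties.} For $d=(\eta_W,h_W)_W\in(\F_2\times\F_2^\rho)^L$, put $\chi_d=\prod_W\tau_W^{\eta_W}(-1)^{h_W\cdot s_W}$. Up to a fixed sign, this is the product of the outcomes in the sets
$$
d^k=\sum_W\big(\eta_W\{x_{Wk}\}+(h_W\cdot g_{Wk})\{x_{Wk},y_{Wk}\}\big).
$$
Let $U$ consist of the $d$ with $\eta=0$ and $h_W=u+\mu\lambda_W$, where $(u,\mu)\in\F_2^{\rho+1}$. For these, all $d^k$ are empty. A non-zero element of $U$ vanishes on at most one test.

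Call $d$ \emph{short} if either $\eta=0$ and $d$ is supported on at most one test, or $d$ is supported on two tests with $\eta=1$ at both. Call the values $a^k_1a^k_x$, for all $k$ and $x$, a \emph{configuration}. It determines all syndromes. Appendix A shows that for large $l$ we can fix data with the following properties, where $\delta>0$ is an absolute constant.
\begin{description}
\item[(a)] If $d\notin U$, some $d^k$ is non-empty. If $\sum_W\eta_W$ is even and no $d^k$ contains all four settings, then $d$ is short modulo $U$.
\item[(b)] For each $W$, the $n$ vectors $g_{Wk}$ are non-zero and distinct.
\item[(c)] For each ordinary $W$, the vectors $g'_{Wk}$ of the parties in any two of its cells are linearly independent.
\item[(d)] Each pair of settings of each party $k$ is used by at least $L/8$ ordinary tests. For at least $pL/10$ of them, $k$ lies in a cell.
\item[(e)] Two distinct configurations which differ at no more than $\delta n$ parties give different syndromes for more than $L/16$ tests.
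\end{description}

\paragraph{Tightness.} By (a), $\chi_d$ is constant only for $d\in U$. Hence all signs, together with all syndromes obeying (\ref{frus}), occur. In particular, fixing the original parties in (\ref{main}) gives $T=\sum_WT_W$ with relabelled outcomes. By ($*$) it suffices to show that $T\le L-2$ is tight.

Take any $W\ne W'$ and any $s$ with $(\lambda_W+\lambda_{W'})\cdot s=1$. The inequality is saturated when $s_W=s_{W'}=s$, the signs $\tau_W,\tau_{W'}$ are \emph{arbitrary}, and all other tests equal $1$. Thus any two tests can fail together. Since the vectors $\lambda_W+\lambda_{W'}$ span $\F_2^\rho$ for fixed $W$, any test can fail with any non-zero syndrome.

By (a), the correlators of a class are, up to signs and a common factor, functions $\chi_d$ with $d$ short. The difference of two such $d$ is short modulo $U$ and has at most four tests in its support, so it is itself short. Hence the members with a given $\eta$ differ from each other at one and the same test. That test lies in the support of $\eta+\eta'$ for every other value $\eta'$ in the class. Suppose that a combination of these $\chi_d$ vanishes on the saturating assignments. Lemma \ref{star} leaves four cases for the values of $\eta$.
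\begin{enumerate}
\item \emph{One value.} The combination is a non-vanishing factor times a function of one syndrome. That syndrome takes all values, so the combination is zero.
\item \emph{Two values, differing at $V,V'$.} Whenever $V$ or $V'$ fails, flipping its sign shows that the two parts vanish separately. Each part is a non-vanishing factor times a function of $s_V$ or of $s_{V'}$. Each of these syndromes takes all values on such assignments, so both parts are zero.
\item \emph{A tetrahedron.} Each value of $\eta$ has only one member. Let two of the three tests fail. Their free signs separate the four terms.
\item \emph{A star with at least three values.} At each test $W$, all members with $\eta=B+\{V\}$ and $V\ne W$ agree. After removing a common factor, the combination is therefore $\sum_V\tau_Vf_V(s_V)$. Flipping the sign of a failing test gives $f_V(s)=0$ for $s\ne0$. Then $\sum_{V\ne W,W'}f_V(0)=0$ for all pairs $W,W'$, so all $f_V(0)$ vanish too.
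\end{enumerate}
By Lemma \ref{classes}, (\ref{main}) is tight. By (a), the tuples $t(W,h)$ are distinct, so it is non-trivial. The absolute values of its coefficients sum to $L$.

\paragraph{Reduction to $I$.} Give each term $c_t\chi_t$ of $I$ its own row $i$, and put $O_i=\chi_t$. Choose the remaining $O_i$ arbitrarily. Let $|c_t|$ tests of row $i$ equal $\sgn c_t$, and let all other tests fail. This is compatible with (\ref{frus}): after giving non-zero syndromes to all failing tests but two, there are $2^{\rho-1}$ solutions for those two, and at most two solutions contain a zero. At such an assignment $J$ reduces to $I$, and we relabel its outcomes as $+1$.

Appendix B shows that (\ref{main}) holds in quantum mechanics when $l$ is large. This completes the proof. \hfill$\square$

\section{Conclusions}

A correlation inequality need not be tight in order to have a tight extension. Rational coefficients are necessary and sufficient. Moreover, tightness does not imply quantum violation: (\ref{main}) is a facet of both the classical and the quantum set of correlations, although no-signalling boxes reach the value $L$. Hence the theorem of \cite{ecw} does not extend to arbitrarily many parties.

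No such example has two settings per party. A tight inequality there is a correlator times a sign function of the products $a^k_1a^k_2$ \cite{ww}. If it is non-trivial, that function has odd parity on some two-dimensional face, and fixing the other parties leaves CHSH. We have not settled the case of three settings, nor found the smallest number of parties. In particular, the tripartite case remains open.

\section*{Appendix A: the generic properties}

We show that (a)--(e) hold with probability tending to $1$ as $l\to\infty$.

\paragraph{Property (a).} Call a line \emph{active} for $d$ if $d$ does not agree on it with an element of $U$. Call it odd or even according to $\sum_{W\in\ell}\eta_W$. For a party of a given family, the lines contribute independently to $d^k$. Inactive lines contribute $\emptyset$, and an odd line contributes a uniformly random setting.

An even active line contributes either $\emptyset$ or its pair, each with probability at least $1/4$ given the pair. If some $\eta_W=1$, this follows from the random ordering. Otherwise consider the bit $\sum_{W\in\ell}h_W\cdot g_{Wk}$. It is uniform unless $h$ agrees with an element of $U$ on the two special tests. In that case subtract this element. There remains a sum of independent bits from ordinary tests, some with $h_W\ne0$, and such a bit satisfies $|\E(-1)^{h_W\cdot g_{Wk}}|\le1/2$.

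Thus, if a family has an active line, then $d^k\ne\emptyset$ with probability at least $1/4$. If $\sum_W\eta_W$ is even, group the active lines of a family into \emph{units}: single even lines and pairs of odd lines. A unit contributes each set of size $0$ or $2$ with probability at least $1/24$. If there are two or more units, $d^k$ is therefore the full set with probability at least $1/576$. There are $2^{L^2}$ choices of $d$, and $2^{L^2}(575/576)^{1000L^2}\to0$. So we may assume that, for every $d$, each of these events occurs for some party.

It remains to consider $d$ with at most one unit in each family. The elements of $U$ belonging to an inactive row and an inactive column which cross at $W$ differ by $0$ or $(\lambda_W,1)$. Sum around a rectangle and use the independence of these vectors. It follows that all inactive rows and columns have the same element of $U$, which we subtract. In particular, $d\in U$ if no line is active.

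Now $d$ is supported on the at most four crossings of active rows and columns, and every line meeting its support is active. A support of one test has $\eta=0$ by parity. A support of two tests in one row meets two columns, which must be odd, so $d$ is short. The same holds with rows and columns exchanged. Otherwise there are two odd rows and two odd columns, and $\eta=1$ exactly at two opposite corners. The diagonal through another corner contains neither of them. If that corner were in the support, its diagonal would be a second unit. So $d$ is short in all cases.

\paragraph{Properties (b)--(d).} No value of $g_{Wk}$ has probability above $2^{-q}$, so (b) fails with probability at most $Ln^22^{-q}$. A cell has expected size $np/q\le0.027q$, and by the Chernoff bound it exceeds $q/4$ with probability $e^{-\Omega(q)}$. At most $q/2$ uniform vectors of $\F_2^q$ are dependent with probability at most $2^{-q/2}$. This gives (c). Except with probability $e^{-\Omega(l)}$, a given pair of a given party is used on at least $l/7$ lines. These contain at least $L/8$ ordinary tests, and one more Chernoff bound gives (d). All these union bounds have polynomially many terms.

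\paragraph{Property (e).} Condition on the pairs, and fix a non-zero change of configuration. It changes $\sigma$ for some pair of some party $k$. Each of the at least $L/8$ ordinary tests using that pair keeps its syndrome with probability at most $2^{-q}$, independently. So at least $L/16$ of them keep it with probability at most $2^{L-qL/16}=e^{-\Omega(n)}$. There are at most $(7e/\delta)^{\delta n}$ changes on at most $\delta n$ parties, so a small constant $\delta$ suffices.

\section*{Appendix B: the quantum bound}

We assume only that the observables $A^k_x$ of different parties commute. By convexity we may take $(A^k_x)^2=1$. Fix a unit vector $\psi$. From now on $T_W$ denotes the operator of $O_iT_W$. It is the average over $h$ of Hermitian involutions $t_W(h)$, which include $O_i$ and the sign in (\ref{test}). Hence $1-T_W\ge0$.

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, independent of $l$ and of the strategy. We put $|Y|^2=Y^\dagger Y$ and $\sgn0=1$. The plan is to approximate the observables by commuting ones, which must fail two tests. We show that the other tests lose at least of order $L$ times the approximation error, while those two gain only of order $\sqrt L$ times a bound on it.

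\paragraph{1. A measure of error.} Let $\kappa=(\kappa_k)$ be positive operators of norm $\lesssim1$, with $\kappa_k$ belonging to party $k$. Put
$$
F[\kappa]=f\Big(\sum_k\kappa_k\Big),\qquad f(x)=\frac{x}{1+x},\qquad F[\kappa](\phi)=\me{\phi}{F[\kappa]}{\phi}.
$$
Since $f$ is operator monotone and concave, $\kappa\lesssim\kappa'$ implies $F[\kappa]\lesssim F[\kappa']$. For numbers $x_k\ge0$ with sum $K$, the quantities $\min(1,K)$ and $1-\prod(1+x_k)^{-1}$ lie between $f(K)$ and $2f(K)$. So does $1-\prod(1-x_k)$ when all $x_k\le1$. We need two further rules.
\begin{description}
\item[(F1)] $F[\kappa+\kappa']\lesssim F[\kappa]+F[\kappa']$.
\item[(F2)] If a random set $S$ contains each party with probability $\gtrsim1$, then $F[\kappa]\lesssim\E\,F[\kappa\mathbf 1_S]$.
\end{description}
Rule (F2) involves only commuting operators, and follows from $f(Y)\ge(Y/K)f(K)$ for $0\le Y\le K$. For (F1), put $\Lambda[\kappa]=\prod(1+\kappa_k)^{-1}$, $M=\Lambda[\kappa]^{1/2}$, $m_k=(1+\kappa_k)^{1/2}$ and $\kappa''=\kappa+m\kappa'm$. Then
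$$
1-\Lambda[\kappa'']=1-\Lambda[\kappa]+M(1-\Lambda[\kappa'])M .
$$
As $(1-M)^2\le1-\Lambda[\kappa]$, the triangle inequality gives $F[\kappa'']\lesssim F[\kappa]+F[\kappa']$. As $(m-1)^2\le\kappa$, it also gives $\kappa+\kappa'\lesssim\kappa''$.

\paragraph{2. Commuting approximations.} We use the familiar rounding by averaging and taking signs (cf.\ \cite{slofstra}). Consider one party, and put
$$
\gamma_0=\sum_{x<y}|[A_x,A_y]|^2,\qquad\gamma_{j+1}=\gamma_j+\sum_xA_x\gamma_jA_x .
$$
Call $Y$ \emph{small} if $|Y|^2\lesssim\gamma_j$ for some absolutely bounded $j$. Smallness survives sums and bounded factors on the left. On the right it survives $A_x$, and therefore any bounded operator differing from $A_x$ by a small one.

Let $B_1=A_1$. Successively, let $B_x=\sgn\bar A_x$, where $\bar A_x$ is the average of $bA_xb$ over the products $b$ of $B_1,\dots,B_{x-1}$. The $B_x$ are commuting involutions. By induction the commutators $[b,A_x]$ are small. Hence so are $A_x-\bar A_x$ and $1-\bar A_x^2$. Since $(B_x-\bar A_x)^2\le(1-\bar A_x^2)^2$, the difference $B_x-A_x$ is small too.

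Let $\kappa$ be the sum of $b(A_x-B_x)^2b$ over all $x$ and all 16 products $b$ of the $B$'s. Then $\kappa$ commutes with the $B$'s, and $\kappa\lesssim\gamma_{j_0}$ for an absolute $j_0$. Call $Y$ \emph{controlled} if $|Y|^2\lesssim\kappa$. This property has the same closure rules, with $B_x$ in place of $A_x$, and $A_x-B_x$ is controlled. Thus $A_x\kappa A_x\lesssim\kappa$, and $\gamma_j\lesssim\kappa$ for bounded $j$.

Let $M_x$ be the average of $bA_xb$ over the \emph{even} products $b$, and let $\tilde A_x=\sgn M_x$. The difference $A_x-M_x$ is controlled. The same averaging applied to $(A_x-M_x)^2$ gives $1-M_x^2$, so
\begin{equation}\label{var}
1-M_x^2\lesssim\kappa .
\end{equation}
It follows that $\tilde A_x-A_x$ is controlled, and that $\tilde A_x\kappa\tilde A_x\lesssim\kappa$.

Let $P_c$ be the joint eigenprojectors of all the $B^k_1B^k_x$. They are labelled by configurations $c$. They commute with $F:=F[\kappa]$ and with all $M_x$ and $\tilde A_x$. Call $c$ \emph{low} if at most $L/32$ tests fail, and put
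$$
P=\sum_{c\ \mathrm{low}}P_c,\qquad\Delta(\phi)=F(\phi)+\|(1-P)\phi\|^2 .
$$
For each low $c$, \emph{mark} two failing tests. Let $\psi_W$ be the sum of $P_c\psi$ over the $c$ which mark $W$, and let $\psi'_W=\psi-\psi_W$. Then
\begin{equation}\label{two}
\sum_W\|\psi_W\|^2=2\|P\psi\|^2,\qquad\sum_WF(\psi_W)\le2F(\psi),\qquad\Delta(\psi'_W)\le\Delta(\psi).
\end{equation}
Finally, put $X_W=\me{\psi'_W}{1-T_W}{\psi'_W}\ge0$ and $X=L^{-1}\sum_WX_W$.

\paragraph{3. A test detects non-commutation.} Fix $W$, and let $Z_k=A^k_{x_{Wk}}A^k_{y_{Wk}}=e^{i\vartheta_k}$. The commutator of these two observables has $|\cdot|^2=4\sin^2\vartheta_k$. Moreover, $T_W$ is a unitary times
$$
\Phi=\E_h(-1)^{h\cdot s^0_W}\prod_kZ_k^{[h\cdot g_{Wk}]},
$$
where $[\,\cdot\,]\in\{0,1\}$. So $T_W^2=|\Phi|^2$, and we may treat the commuting $Z_k$ as numbers.

Let $W$ be ordinary, and write $h=(h',h'')$. Apply the Cauchy--Schwarz inequality to the average over $h''$. This introduces an independent copy $\tilde h'$ of $h'$. Parties with $g'=0$ cancel, and those with $g''=0$ give phases independent of $h''$. Averaging over $h''$, we obtain
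$$
|\Phi|^2\le\E\prod_m|\cos\Theta_m|,\qquad\Theta_m=\sum_{k\in\text{cell }m}\big([h'\cdot g'_{Wk}]-[\tilde h'\cdot g'_{Wk}]\big)\vartheta_k .
$$
By (c), the variables $\sin^2\Theta_m$ are pairwise independent, and $\E\cos2\Theta_m=\prod_{k\in\text{cell }m}\cos^2\vartheta_k$. Let $K$ be the sum of $\sin^2\vartheta_k$ over all cells. Then $Y=\sum_m\sin^2\Theta_m$ has mean $\mu\ge f(K)/2$, and $\E Y^2\le\mu+\mu^2$. Consequently
$$
1-|\Phi|^2\ge\E(1-e^{-Y/2})\ge\tfrac12\E f(Y)\ge\frac{\mu^2}{2\,\E[Y(1+Y)]}\ge\frac{\mu}{2(2+\mu)}\gtrsim f(K).
$$
Let $\gamma^W_k$ be $4\sin^2\vartheta_k$ for parties in cells, and $0$ otherwise. For special tests put $\gamma^W=0$. Since $1-T_W^2\le2(1-T_W)$, we have proved
\begin{equation}\label{rigid}
F[\gamma^W]\lesssim1-T_W .
\end{equation}

\paragraph{4. $F(\psi)\lesssim X$.} Put $\varepsilon=X+F(\psi)/L$. Splitting $\psi=\psi'_W+\psi_W$ in (\ref{rigid}) gives $F[\gamma^W](\psi)\lesssim X_W+F(\psi_W)$. Average over $W$, apply (d) and (F2) to each of the six pairs, and combine the results by (F1). This gives $F[\gamma_0](\psi)\lesssim\varepsilon$.

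Suppose that $F[\gamma_j](\psi)\lesssim\varepsilon$. For $t=t_W(h)$ we have
$$
t\psi=\psi-\psi_W+t\psi_W-(1-t)\psi'_W .
$$
Also $tFt\lesssim F$ and $\E_h\|(1-t)\psi'_W\|^2=2X_W$. Hence the average of $F[\gamma_j](t\psi)$ over $W$ and $h$ is $\lesssim\varepsilon$. Conjugation by $t$ replaces $\gamma_j$ with $A_x\gamma_jA_x$ at each party, where $x$ is the setting used. By (b) and (d), each setting of each party is used with probability at least $1/16$. So (F2) and (F1) give $F[\gamma_{j+1}](\psi)\lesssim\varepsilon$.

After $j_0$ steps we reach $F(\psi)\lesssim X+F(\psi)/L$. For large $L$ this means $F(\psi)\lesssim X$.

\paragraph{5. $\Delta(\psi)\lesssim X$.} Fix any $W$. Let $z_k=B^k_{x_{Wk}}B^k_{y_{Wk}}$ and $z'_k=\sgn\cos\vartheta_k$. Let $Q_W$ and $Q'_W$ project onto a non-zero syndrome, computed from the $z_k$ and the $z'_k$ respectively. Write $Z_k=z'_ke^{i\theta_k}$ with $|\theta_k|\le\pi/2$. Then $\theta_k^2\lesssim\kappa_k$, and $z_k-z_k'$ is controlled.

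By (b), the signs $(-1)^{h\cdot g_{Wk}}$ are orthonormal functions of $h$. Where the syndrome $s'$ of the $z'_k$ is non-zero,
$$
|\Phi|^2=\Big|\E_h(-1)^{h\cdot s'}\Big(e^{-\frac i2\sum_k(-1)^{h\cdot g_{Wk}}\theta_k}-1\Big)\Big|^2\le\sum_k\theta_k^2 .
$$
Since also $|\Phi|\le1$, we get $Q'_W=Q'_W(1-T_W^2)+Q'_WT_W^2\lesssim1-T_W+F$.

To pass from $Q'_W$ to $Q_W$, write $z_kz'_k=e^{2i\omega_k}$ with $\omega_k\in(-\pi/2,\pi/2]$, so that $\omega_k^2\lesssim\kappa_k$. Let $\omega'_k$ be $\omega_k$ with the value $\pi/2$ replaced by $0$. It anticommutes with $z'_k$. The operator
$$
V=\prod_k\frac{1+z_kz'_k}2=e^{i\sum_k\omega'_k}\prod_k\cos\omega_k
$$
satisfies $Q_WV=VQ'_W$. If $Q'_W\phi_0=0$, it follows that $\|Q_W\phi_0\|\le\|(1-V)\phi_0\|$.

The operator $K=\sum_k\omega_k^2$ commutes with $V$ and with all $z'_k$, and $1-\prod_k\cos\omega_k\le\min(1,K)$. Let $\phi_1$ be the part of $\phi_0$ with $K\le1$. The vectors $\omega'_k\phi_1$ have the distinct syndromes $g_{Wk}$, so they are orthogonal. Hence
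$$
\|(1-e^{i\sum\omega'_k})\phi_1\|^2\le\Big\|\sum_k\omega'_k\phi_1\Big\|^2\le\me{\phi_1}{K}{\phi_1}.
$$
On the part with $K>1$ we use $\|1-V\|\le2$. Together these give $\|Q_W\phi_0\|^2\lesssim F(\phi_0)$. Taking $\phi_0=(1-Q'_W)\phi$, we conclude that $Q_W\lesssim Q'_W+F\lesssim1-T_W+F$.

Apply this to $\psi'_W$, whose non-low part is $(1-P)\psi$, and average over $W$. More than $L/32$ tests fail on that part. So $\|(1-P)\psi\|^2\lesssim X+F(\psi)$, and therefore
\begin{equation}\label{delta}
\Delta(\psi)\lesssim X .
\end{equation}

\paragraph{6. Replacing $A$ by $\tilde A$.} Let $\tilde T_W$ be $T_W$ with $\tilde A$ in place of $A$. It commutes with every $P_c$. We claim that for all vectors $\phi,\phi'$,
\begin{equation}\label{second}
|\me{\phi}{T_W-\tilde T_W}{\phi'}|\lesssim\sqrt{\Delta(\phi)\Delta(\phi')}.
\end{equation}
Split the $n$ parties into a bounded number of blocks of size at most $\delta n$. For a fixed tuple and block, let $t$, $\tilde t$ and $M$ be the products over the block of the $A_x$, $\tilde A_x$ and $M_x$ respectively.

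By (e), two distinct low configurations differ outside the block. Hence $PtP=PM=P\tilde t|M|$. By (\ref{var}), $0\le1-|M|\le1-M^2\lesssim F$. It follows that
$$
\|(1-P)tP\phi\|^2=\me{P\phi}{1-M^2}{P\phi}\lesssim F(\phi).
$$
The operator $1-|M|$ commutes with $P$ and $\tilde t$. Decomposing both vectors by $P$ and using the Cauchy--Schwarz inequality now proves (\ref{second}) for $t-\tilde t$. We also get $\Delta(t\phi)\lesssim\Delta(\phi)$ and $\Delta(\tilde t\phi)\lesssim\Delta(\phi)$. So we may replace the blocks one at a time, and then average over $h$. The factor $O_i$ does not affect $\Delta$. This proves the claim.

\paragraph{7. The marked tests.} The involutions $\hat A_x=B_1B_x\tilde A_x$ commute with every $P_c$, and $\hat A_x-B_1$ is controlled. For each party and each pair $x<y$, write $\hat A_x\hat A_y=e^{2i\omega}$ with $\omega\in(-\pi/2,\pi/2]$, and put $S=\hat A_xe^{i\omega}$. Then $\hat A_x=Se^{-i\omega}$, $\hat A_y=Se^{i\omega}$ and $\omega^2\lesssim\kappa$.

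Let $R_W$ be the product of $O_i$ and of the unitaries $S$ for the pairs used by $W$. On the range of $P_c$, the Hermitian term of $\tilde T_W$ labelled by $h$ equals
$$
\pm(-1)^{h\cdot s_W}R_We^{i\Omega_h},\qquad\Omega_h=\sum_k\pm(-1)^{h\cdot g_{Wk}}\omega_k ,
$$
where the unspecified signs do not depend on $h$. By (b), $\E_h\Omega_h^2=\sum_k\omega_k^2$. Hence $\E_h\|(e^{i\Omega_h}-1)\phi\|^2\lesssim F(\phi)$.

Put $r_W(\phi)=\min_\pm\|(R_W\mp1)\phi\|$. For $\phi$ in the range of $P_c$, the triangle inequality gives
\begin{equation}\label{r}
r_W(\phi)^2\lesssim\me{\phi}{1-\tilde T_W}{\phi}+F(\phi).
\end{equation}
Next, let $\xi_h=(e^{i\Omega_h}-1)\phi$, so that $\mathrm{Re}\langle\phi|\xi_h\rangle=-\|\xi_h\|^2/2$. For either sign $\epsilon$,
$$
\me{\phi}{R_We^{i\Omega_h}}{\phi}=\mathrm{Re}\me{\phi}{R_W}{\phi}-\tfrac\epsilon2\|\xi_h\|^2+\mathrm{Re}\langle(R_W^\dagger-\epsilon)\phi|\xi_h\rangle .
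$$
If $W$ fails at $c$, the first term drops out when we average with $(-1)^{h\cdot s_W}$. In that case
\begin{equation}\label{fail}
|\me{\phi}{\tilde T_W}{\phi}|\lesssim F(\phi)+r_W(\phi)\sqrt{F(\phi)} .
\end{equation}

It remains to bound $r_W$ for a marked test. We do this through unmarked tests, in the manner of self-correction \cite{blr}. The operator $R_{(i,j)}$ is a product of three commuting unitaries, which depend only on $i$, $j$ and $i+j$ respectively. For fixed $v$, the last one cancels in $Y(i,j)=R_{(i+v,j-v)}^\dagger R_{(i,j)}$. Thus, for any $i'$ and $j'$,
$$
R_{(i,j)}=R_{(i+v,j-v)}\,Y(i,j')\,Y(i',j')^\dagger\,Y(i',j).
$$
The right side involves seven tests $V_1,\dots,V_7$, so $r_W\le\sum_mr_{V_m}$. Choose $v,i',j'$ uniformly. Each $V_m$ is then uniform on a line through $W$ or on $\mathbb{Z}_l^2$. For a given $c$, with probability at least $1-14/l\ge1/2$ none of them is marked.

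Let $u_V$ be the sum of $r_V(P_c\psi)^2$ over the low $c$ which do not mark $V$. By (\ref{r}), (\ref{second}) and (\ref{delta}), we have $u_V\lesssim X_V+X$. When $W$ is uniform, so is each $V_m$. Therefore
$$
\sum_W\ \sum_{c\text{ marks }W}r_W(P_c\psi)^2\lesssim\sum_Vu_V\lesssim LX .
$$
Now (\ref{fail}), (\ref{two}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{gain}
\sum_W|\me{\psi_W}{\tilde T_W}{\psi_W}|\lesssim F(\psi)+\sqrt{LX\,F(\psi)}\lesssim\sqrt L\,X .
\end{equation}

\paragraph{8. Conclusion.} We have
$$
\me{\psi}{1-T_W}{\psi}=\|\psi_W\|^2+X_W-\me{\psi_W}{T_W}{\psi_W}-2\,\mathrm{Re}\me{\psi_W}{T_W}{\psi'_W}.
$$
Replace $T_W$ by $\tilde T_W$ in the last two terms. Since $\Delta(\psi_W)=F(\psi_W)$, the total error is $\lesssim\sum_W\sqrt{F(\psi_W)\Delta(\psi)}\lesssim\sqrt L\,X$, by (\ref{second}), (\ref{two}) and (\ref{delta}). The last term then vanishes, and the one before it is bounded by (\ref{gain}). Also $\sum_W\|\psi_W\|^2\ge2-2\Delta(\psi)$. Summing over $W$ gives
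$$
L-\me{\psi}{J}{\psi}\ \ge\ 2+(L-C\sqrt L)\,X
$$
with an absolute constant $C$. Since $X\ge0$, the right side is at least $2$ for large $l$. Hence (\ref{main}) holds for every quantum strategy. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{pironio} S. Pironio, Lifting Bell inequalities, arXiv:quant-ph/0503179.
\bibitem{rosset} D. Rosset, J.-D. Bancal and N. Gisin, Classifying 50 years of Bell inequalities, arXiv:1404.1306.
\bibitem{ww} R. F. Werner and M. M. Wolf, All multipartite Bell correlation inequalities for two dichotomic observables per site, arXiv:quant-ph/0102024.
\bibitem{yang} Y.-G. Yang and C. Qian, Generation of Bell facets and exact quantum bounds, arXiv:2612.25647.
\bibitem{bernards} F. Bernards and O. G\"uhne, Generalizing optimal Bell inequalities, arXiv:2005.08687.
\bibitem{wbwz} Y.-C. Wu, P. Badzi\k{a}g, M. Wie\'sniak and M. \.Zukowski, Extending Bell inequalities to more parties, arXiv:0712.3666.
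\bibitem{wbz} Y.-C. Wu, P. Badzi\k{a}g and M. \.Zukowski, CHSH type Bell inequalities involving a party with two or three local binary settings, arXiv:0810.1169.
\bibitem{gill} R. Gill, Bell inequalities holding for all quantum states, Problem 26 of the Open Quantum Problems list.
\bibitem{gyni} M. L. Almeida et al., Phys. Rev. Lett. \textbf{104}, 230404 (2010).
\bibitem{upb} R. Augusiak et al., Tight Bell inequalities with no quantum violation from qubit unextendible product bases, arXiv:1112.3238.
\bibitem{homog} Y.-C. Wu and M. \.Zukowski, Homogenization of Bell inequalities, arXiv:1112.2827.
\bibitem{chen} X. Chen et al., Quantum nonlocality enhanced by homogenization, arXiv:1406.4581.
\bibitem{nlc} N. Linden, S. Popescu, A. J. Short and A. Winter, Phys. Rev. Lett. \textbf{99}, 180502 (2007).
\bibitem{raman} R. Ramanathan et al., On the tightness of correlation inequalities with no quantum violation, arXiv:1607.05714.
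\bibitem{ecw} L. Escol\`a, J. Calsamiglia and A. Winter, All tight correlation Bell inequalities have quantum violations, arXiv:1908.06669.
\bibitem{bg} F. Barahona and M. Gr\"otschel, On the cycle polytope of a binary matroid, J. Combin. Theory B \textbf{40}, 40 (1986).
\bibitem{slofstra} W. Slofstra, The set of quantum correlations is not closed, Forum Math. Pi \textbf{7}, e1 (2019).
\bibitem{blr} M. Blum, M. Luby and R. Rubinfeld, J. Comput. Syst. Sci. \textbf{47}, 549 (1993).
\end{thebibliography}

\end{document}
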